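\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cc}{\mathbf c}

\title{Arithmeticity, Discreteness and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the arithmetic criterion of Gehring, Maclachlan,
Martin and Reid for the discreteness of a two-generator subgroup of
$PSL(2,\C)$. A parity count shows that four explicit matrices span a ring
which is normalized by the group and contains all of its squares.
Discreteness, the enveloping arithmetic group, the invariant trace field and
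the Hilbert symbol are read off from this ring.
\end{abstract}

\section{Introduction}

In \cite{GMMR}, Gehring, Maclachlan, Martin and Reid study groups
$G=\langle f,g\rangle$ of M\"obius transformations, with $g$ of order two,
that occur in extremal problems for hyperbolic $3$-orbifolds. Their main
theorem places $G$ inside an arithmetic group, and so proves it discrete, when
two parameters of $G$ are algebraic integers with suitably located conjugates.
It is announced as their Theorem 2.6 and proved in its general form as their
Theorem 5.10. (Our numbering follows the arXiv version.)

That proof depends on five pieces of general theory. Trace polynomials
\cite{Hor} show that all traces are integral. A construction of Bass \cite{B}
supplies a quaternion algebra and an order. The formulas of \cite{HLM} compute
the field and the algebra. As these formulas exclude generators of order two,
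they are applied to $\langle f,gfg^{-1}\rangle$ and carried back to $G$ by
commensurability invariance \cite{R}. Finally, the arithmeticity of the
normalizer of an order \cite{Bo} yields a group containing $G$. The later
account in \cite[\S2]{MM}, based on \cite{MR}, also goes through the general
theory.

The proof given here needs none of these five results. Lift $f$ and $g$ to
$SL(2,\C)$ and put $s=\tr f$, $t=\tr fg$. The lifts are determined only up to
sign, and we keep just those products of $s,t,f,g$ in which the signs cancel.
They plainly span a ring that is normalized by $G$ and contains every square.
The Cayley--Hamilton identity reduces them to four:
\[ 1,\qquad sf,\qquad tfg,\qquad stg. \]
Apart from this, we use only the fact that there are finitely many algebraic
integers of bounded degree with bounded conjugates.

The plan of putting the squares of a group into an order goes back to Takeuchi
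\cite{T}, and it is also the plan of \cite{GMMR}; for triangle groups see
\cite[\S5]{CV}. The closest precedent for our ring is the order
$R[1,f,g,fg]$ over the full trace field, which \cite[Lemma 7.1]{GMMR} uses to
compute discriminants. Ours may be viewed as its even part. Parity also
appears in the work of Marshall and Martin \cite{MaM}, who represent a class
of even words by quaternions with polynomial coordinates. The finiteness
argument in \S3 is classical. Our contribution is the observation that the
even part can be written down at once, and that it then replaces the general
theory.

We state the criterion in \S2, recall the definition of an arithmetic group in
\S3 and give the proof in \S4. In \S5 we work two examples, and we show that a
hypothesis which is present in Theorem 5.10 of \cite{GMMR}, but omitted from
the wording of their Theorem 2.6, cannot be dropped.

\section{Parameters and discreteness}

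Throughout, $G=\langle f,g\rangle$ is a subgroup of $PSL(2,\C)$ with $g$ of
order two, and
\[ \beta=\tr^2 f-4,\qquad \gamma=\tr[f,g]-2,\qquad k=\Q(\beta,\gamma), \]
where $[f,g]=fgf^{-1}g^{-1}$. For a subgroup $H$ of $PSL(2,\C)$, let $H^{(2)}$
be the group generated by the squares in $H$. The traces of $H^{(2)}$ generate
the \emph{invariant trace field} of $H$. The span over that field of the
matrices representing $H^{(2)}$ is the \emph{invariant algebra} of $H$.

Write $id$ for the inclusion of a subfield of $\C$, and $\cc$ for its complex
conjugate. The condition to be imposed is that every embedding
$\sigma\neq id,\cc$ of $k$ in $\C$ is real and satisfies
\begin{equation}\label{cond}
-4<\sigma(\beta)<\sigma(\gamma)<0 .
\end{equation}

\begin{theorem}\label{main}
Suppose that $\beta\neq0,-4$ and $\gamma\neq0,\beta$ are algebraic integers
and that condition \eqref{cond} holds. Then
\begin{enumerate}
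\item $G$ lies in a discrete arithmetic group $\Gamma$;
\item both $G$ and $\Gamma$ have invariant trace field $k$ and invariant algebra
\[ \left(\frac{\beta(\beta+4),\ \gamma(\gamma-\beta)}{k}\right); \]
\item $G$ lies in an arithmetic Kleinian group, even when $k$ is real.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are Theorem 5.10 of \cite{GMMR}. There $k$ is totally real or
has one complex place, understood to be that of $id$, and \eqref{cond} is
written in the equivalent form $-4<\sigma(\beta)<0$,
$\sigma(\gamma(\gamma-\beta))<0$. The value $\beta=-4$, at which the Hilbert
symbol is undefined, is discussed at the end of \S4.

For an elliptic generator the theorem becomes a test on the roots of a
polynomial.

\begin{corollary}\label{poly}
Let $f$ be a primitive elliptic of order $n\geq3$, so that
$\beta=-4\sin^2(\pi/n)$, and let $\gamma\neq0,\beta$. Then $G$ is a subgroup
of an arithmetic Kleinian group, and hence discrete, provided that
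\begin{enumerate}
\item $p(\gamma,\beta)=0$ for some $p\in\Z[z,w]$ which is monic in $z$;
\item the roots of $p(z,\beta)$ other than $\gamma,\bar\gamma$ lie in the
interval $(\beta,0)$;
\item for each Galois conjugate $\beta'\neq\beta$ of $\beta$, the roots of
$p(z,\beta')$ lie in $(\beta',0)$.
\end{enumerate}
\end{corollary}

This is Theorem 2.6 of \cite{GMMR}, with the third hypothesis restored from
their Theorem 5.13. That hypothesis is vacuous for $n=3,4,6$. No separate
assumption on the number of complex places is required.

\section{Arithmetic groups}

Suppose that matrices $i,j\in M(2,\C)$ satisfy
\begin{equation}\label{quat}
i^2=a,\qquad j^2=b,\qquad ij=-ji,
\end{equation}
where $a,b$ are nonzero elements of a number field $K\subset\C$. Conjugation
by $i$ and by $j$ multiplies each of $1,i,j,ij$ by a sign, and the four pairs
of signs are distinct. Hence these matrices are a basis of $M(2,\C)$, and the
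last three have trace zero. Their $K$-span $A$ is the quaternion algebra with
Hilbert symbol $\left(\frac{a,\,b}{K}\right)$.

Let $R$ be the ring of integers of $K$. An \emph{order} is a subring
$\OO\supset R$ of $A$ which is finitely generated as an $R$-module and spans
$A$ over $K$. Let $\OO^1$ be its group of elements of determinant one, and
$P\OO^1$ the image of that group in $PSL(2,\C)$. Assume that
\begin{equation}\label{ram}
\text{every embedding $\sigma\neq id,\cc$ of $K$ is real, with }
\sigma(a)<0,\ \sigma(b)<0 .
\end{equation}
A group commensurable with such a $P\OO^1$ is called \emph{arithmetic}. When
$K$ is not real, these are by definition the arithmetic Kleinian groups. When
$K$ is real, $P\OO^1$ is conjugate to an arithmetic Fuchsian group, except
that it is finite if $a,b<0$. We admit this last case because the criterion
also applies to some finite groups.

For completeness we include the usual proof of discreteness.

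\begin{lemma}\label{disc}
Every arithmetic group is discrete.
\end{lemma}
\textbf{Proof.} It is enough to show that a bounded subset of $\OO^1$ is
finite. Let $x=x_0+x_1i+x_2j+x_3ij$ range over such a subset, so that the
coordinates $x_r\in K$ and their complex conjugates are bounded. We have
\[ 1=\det x=x_0^2-ax_1^2-bx_2^2+abx_3^2 . \]
By \eqref{ram}, each $\sigma\neq id,\cc$ makes this form positive definite, so
the $\sigma(x_r)$ are bounded too. As $\OO$ is finitely generated, there is an
integer $N>0$, independent of $x$, with $Nx_r\in R$. The minimum polynomials
of the $Nx_r$ thus have bounded degree and bounded integer coefficients. This
leaves finitely many $x$. $\Box$

\section{Two-generator groups}

Lift $f$ and $g$ to $SL(2,\C)$, keeping the same letters, and put $s=\tr f$,
$t=\tr fg$. Recall that $\tr g=0$. The identity $x+x^{-1}=\tr x$ gives
$f^{-1}=s-f$, $g^{-1}=-g$ and $fg-g(s-f)=t$. That is,
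\begin{equation}\label{rules}
f^2=sf-1,\qquad g^2=-1,\qquad gf=sg+t-fg .
\end{equation}
Moreover $[f,g]=-fg(s-f)g=sf+(fg)^2$ has trace $s^2+t^2-2$, so
\begin{equation}\label{squares}
s^2=\beta+4,\qquad t^2=\gamma-\beta .
\end{equation}
Let $K\subset\C$ be any number field whose ring of integers $R$ contains
$\beta$ and $\gamma$, and set
\[ \OO=R+R\,sf+R\,tfg+R\,stg . \]

\begin{lemma}\label{parity}
$\OO$ is a ring, and $w^2\in\OO$ and $w\OO w^{-1}=\OO$ for every word $w$ in
$f^{\pm1},g^{\pm1}$.
\end{lemma}
\textbf{Proof.} Assign weights in $(\Z/2\Z)^2$ to the four symbols by
\[ f,\,s\mapsto(1,0),\qquad g\mapsto(0,1),\qquad t\mapsto(1,1), \]
and give a formal product of symbols the sum of their weights. Let
$M_\epsilon\subset M(2,\C)$ be the $R$-span of the values of the products of
weight $\epsilon$. Then $M_\epsilon M_\delta\subset M_{\epsilon+\delta}$, so
$M_0$ is a ring. Since $f^{-1}=s-f$ and $g^{-1}=-g$, any word $w$ lies in a
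common $M_\epsilon$ with its inverse. Hence $w^2\in M_0$, and conjugation by
$w^{\pm1}$ maps $M_0$ into itself.

It remains to see that $M_0=\OO$. In each relation of \eqref{rules} all terms
have the same weight. Substituting right sides for left sides either lowers
the number of matrix factors or moves a $g$ to the right of an $f$, so the
process terminates. As $s^2,t^2\in R$, it expresses any product as an
$R$-combination of products of the same weight, each of which is one of
$1,s,t,st$ times one of $1,f,g,fg$. Those of weight zero are $1$, $sf$, $tfg$
and $stg$. $\Box$

\begin{lemma}\label{symbol}
The elements $i=f^2-f^{-2}$ and $j=(fg)^2-(gf)^2$ of $\OO$ satisfy
\[ i^2=\beta(\beta+4),\qquad j^2=\gamma(\gamma-\beta),\qquad ij=-ji. \]
\end{lemma}
\textbf{Proof.} By Cayley--Hamilton, $i=s(2f-s)$ and $j=tm$, where $m=fg-gf$.
First, $(2f-s)^2=s^2-4=\beta$. Next, $m=([f,g]-1)gf$ has trace zero and
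determinant $2-\tr[f,g]=-\gamma$, so $m^2=\gamma$. With \eqref{squares} this
gives $i^2$ and $j^2$. Finally $fm+mf=f^2g-gf^2=sm$, which says that $m$
anticommutes with $2f-s$. $\Box$

\bigskip\noindent
\textbf{Proof of Theorem \ref{main}.} Take $K=k$. By Lemma \ref{symbol},
\eqref{quat} holds with the nonzero numbers $a=\beta(\beta+4)$ and
$b=\gamma(\gamma-\beta)$, and \eqref{cond} gives \eqref{ram}. The ring $\OO$
is spanned over $R$ by four elements and contains $1,i,j,ij$, so it is an
order in $A=\left(\frac{a,\,b}{K}\right)$.

By Lemma \ref{parity}, $G$ normalizes $P\OO^1$, so
\[ \Gamma=G\cdot P\OO^1 \]
is a group. The quotient $\Gamma/P\OO^1$ has two generators and all its
squares are trivial, so its order is at most $4$. Thus $\Gamma$ is arithmetic,
and it is discrete by Lemma \ref{disc}. This proves part 1.

For part 2, note that $G^{(2)}\subset\Gamma^{(2)}\subset P\OO^1$. Hence the
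invariant trace fields of $G$ and $\Gamma$ lie in $k$, and their invariant
algebras lie in $A$. The fields equal $k$ because $\tr f^2=\beta+2$ and
$\tr\,(fg)^2=\gamma-\beta-2$. The algebras equal $A$ because $i$ and $j$ are
differences of squares of words in $f$ and $g$.

If $k$ is not real, part 3 is already proved. Otherwise $k$ is totally real,
and its embeddings map it onto a dense subset of $\mathbf R^{[k:\Q]}$. Choose
$d\in k$ with $d<0$ and $\sigma(d)>0$ for all $\sigma\neq id$. The field
$K=k(\sqrt d)$ is not real, while each of its embeddings other than $id,\cc$
is real and is not the identity on $k$. So \eqref{ram} holds for $K$, and the
proof of part 1 with this $K$ gives an arithmetic Kleinian group containing
$G$. $\Box$

\bigskip\noindent
\textbf{Proof of Corollary \ref{poly}.} The number $\beta=2\cos(2\pi/n)-2$ is
an algebraic integer with all its conjugates in $(-4,0)$, and $\gamma$ is
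integral over $\Z[\beta]$. Let $\sigma\neq id,\cc$ be an embedding of $k$.
Then $\sigma(\gamma)$ is a root of $p(z,\sigma(\beta))$. If
$\sigma(\beta)=\beta$, then $\sigma(\gamma)\neq\gamma,\bar\gamma$ and
hypothesis 2 applies. Otherwise hypothesis 3 applies. In either case $\sigma$
is real and \eqref{cond} holds, so Theorem \ref{main} gives the result. $\Box$

\bigskip
Discreteness persists at the excluded value $\beta=-4$. There \eqref{cond}
allows no embeddings besides $id$ and $\cc$, so the ring of integers $R$ of
$k$ is discrete in $\C$. Since $s=0$, and $fg$ is not scalar because
$\gamma\neq0$, the ring $\OO=R+R\,tfg$ is discrete. By Lemma \ref{parity} so
is $G^{(2)}$, which has index at most $4$ in $G$.

\section{Examples}

We first apply Corollary \ref{poly} to two groups from the tables of
\cite{GMMR}.

For the group $G_{3,3}$ of their Table 1, $\beta=-3$ and $\gamma$ is a nonreal
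root of $z^4+6z^3+12z^2+9z+1$. This polynomial takes the values $1,-1,1$ at
$-3,-1,0$, so its other two roots lie in $(-3,0)$ and the group is discrete.
Here we may take $s=1$. Then $f\in\OO^1$, and $P\OO^1$ has index at most $2$
in $\Gamma$.

For $G_{5,2}$ in their Table 3, $\beta=(\sqrt5-5)/2$ and $\gamma,\bar\gamma$
are the roots of $z^2-\beta z+1$. With $\beta'=(-\sqrt5-5)/2$, the polynomial
$z^2-\beta'z+1$ is positive at $\beta'$ and $0$ and negative at $-1$. Hence
this group is discrete as well.

The next example shows that hypothesis 3 of Corollary \ref{poly} is needed.
Let $n=5$, $\gamma=3\beta+3$ and $p(z,\beta)=z-3\beta-3$. Then $k=\Q(\sqrt5)$
has no complex place and $p$ has no other root, so every hypothesis printed in
Theorem 2.6 of \cite{GMMR} is met. However,
\[ \tr^2(fg)=\gamma-\beta=\sqrt5-2 \]
lies in $(0,4)$ and has a negative conjugate. It is therefore not of the form
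$2+\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. So $fg$ is elliptic of
infinite order, and $G$ is not discrete.

We finish with the known converse; compare \cite[\S2.2]{MM}. It shows that
Theorem \ref{main} covers every case in which the printed Theorem 2.6 has a
true conclusion. Its proof quotes one outside result, which was not used
above: if $\Gamma$ is an arithmetic Kleinian or Fuchsian group, then
$\Gamma^{(2)}\subset P\OO^1$ for some order $\OO$ in an algebra satisfying
\eqref{ram}. See \cite{T} and \cite[\S8.3]{MR}.

\begin{lemma}
Let $\beta\neq-4$ and $\gamma\neq0,\beta$. If $G$ lies in an arithmetic
Kleinian or Fuchsian group, then $\beta$ and $\gamma$ are algebraic integers
and condition \eqref{cond} holds.
\end{lemma}
\textbf{Proof.} The matrices $f^2$, $(fg)^2$ and $[f,g]$ represent elements of
$G^{(2)}$, so they lie in such a group $\OO^1$, defined over a field $K$.
Their traces $\beta+2$, $\gamma-\beta-2$ and $\gamma+2$ are therefore integers
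of $K$. Extend an embedding $\sigma\neq id,\cc$ of $k$ to $K$. By \eqref{ram}
it is real, and the determinant formula in Lemma \ref{disc} gives
$|\sigma(\tr x)|=2|\sigma(x_0)|\leq2$ on $\OO^1$. Hence
$-4\leq\sigma(\beta)\leq\sigma(\gamma)\leq0$, and the hypotheses exclude
equality. $\Box$

\end{document}
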